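\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The inviscid limit of fractional conservation laws]
{An elementary proof of the Mariani--Sire theorem on the inviscid limit
of fractional conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mariani and Sire proved a $\Gamma$-liminf inequality and equicoercivity
for the control cost of a scalar conservation law with vanishing
viscosity $\eps(-\partial_{xx})^s$, $1/2<s\le1$. We give a short,
self-contained proof of both statements. The first follows from the fact
that contractions decrease the $\dot H^s$ seminorm. For the second, we
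test the entropy balances of two approximate solutions with the
difference of their primitives and obtain a Cauchy subsequence directly.
We use no Caffarelli--Silvestre extension, Young measures, Murat lemma or
div-curl lemma. The proof also covers $s=1/2$, below which the statement
is false.
\end{abstract}

\maketitle

\section{The theorem}

Fix $T>0$, $p\in[1,2)$, $s\in[1/2,1]$, a bounded Lipschitz function
$f:\R\to\R$ with Lipschitz constant $L$, and $u_0\in L^2(\T)$, where
$\T=\R/\mathbb Z$. Let $\Omega=(0,T)\times\T$, let $\|\cdot\|_2$ be the
norm of $L^2(\Omega)$, and consider the Banach space
\[
 \cX=C([0,T];H^{-1}(\T))\cap L^p(\Omega).
\]
With Fourier coefficients taken in $x$, and $\xi$ running over
$2\pi\mathbb Z\setminus\{0\}$, put
\[
 \|w\|_{\cH}^2=\int_0^T\sum_\xi|\xi|^{2s}|\hat w(t,\xi)|^2\,dt,
 \qquad
 \|g\|_{\cH^*}^2=\int_0^T\sum_\xi|\xi|^{-2s}|\hat g(t,\xi)|^2\,dt .
\]
The space $\cH$ consists of the $w\in L^2(\Omega)$ with
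$\|w\|_{\cH}<\infty$. The space $\cH^*$ consists of the distributions $g$
of zero spatial mean with $\|g\|_{\cH^*}<\infty$; for all other $g$ we
set $\|g\|_{\cH^*}=\infty$. The pairing $\langle g,w\rangle$ extends
$\int_\Omega gw$ and satisfies
$|\langle g,w\rangle|\le\|g\|_{\cH^*}\|w\|_{\cH}$.

The \emph{control cost} of $u\in\cX$ is
\[
 I_\eps(u)=\frac1{2\eps}
 \Big\|u_t+f(u)_x+\frac\eps2(-\partial_{xx})^su\Big\|_{\cH^*}^2
\]
if $u\in\cH\cap C([0,T];L^2(\T))$ and $u(0)=u_0$. Otherwise
$I_\eps(u)=\infty$.

An \emph{entropy} is a twice differentiable $\eta:\R\to\R$ with $\eta''$
bounded. Its flux is $q(v)=\int_0^v\eta'f'$. A function $u\in\cX$ is an
\emph{entropy-measure solution} if $u(0)=u_0$, if $u_t+f(u)_x=0$ in
distributions, and if there is a signed Radon measure $\varrho_u$ on
$\R\times\Omega$ such that
\begin{equation}\label{eq:kin}
 -\int_\Omega\big(\eta(u)\varphi_t+q(u)\varphi_x\big)
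 =\int_{\R\times\Omega}\eta''(v)\varphi(t,x)\,d\varrho_u
\end{equation}
for all entropies $\eta$ and all $\varphi\in C_c^\infty(\Omega)$. This
identity determines $\varrho_u$. Set $I(u)=\varrho_u^+(\R\times\Omega)$
for entropy-measure solutions, and $I(u)=\infty$ otherwise.

\begin{theorem}\label{thm}
\leavevmode
\begin{itemize}
\item[(i)] If $\eps_n\to0$ and $u_n\to u$ in $\cX$, then
$I(u)\le\liminf_n I_{\eps_n}(u_n)$.
\item[(ii)] Suppose that $f$ is affine on no interval. Then for every
$M<\infty$ the set $\bigcup_{0<\eps\le1}\{I_\eps\le M\}$ is relatively
compact in $\cX$.
\end{itemize}
\end{theorem}

\subsection*{Previous results}
For $1/2<s\le1$ this is the main theorem of Mariani and Sire
\cite[Theorem~2.5]{MS}. Its model is the theorem of Bellettini, Bertini,
Mariani and Novaga \cite{BBMN} for local diffusion and densities with
values in $[0,1]$. I know of no proof of the fractional theorem other
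than the one in \cite{MS}.

That proof uses the Caffarelli--Silvestre extension \cite{CS} in both
parts. For (i), it inserts a non-harmonic extension of a test function
into a dual formula for $I_\eps$, and then quotes a dual formula for $I$
from \cite{BBMN}. For (ii), it passes through the $H^{-1}$ compactness of
the entropy productions, the div-curl lemma and the reduction of a Young
measure, following Tartar \cite{Ta}.

There are also compactness estimates that avoid Young measures, such as
those of Golse and Perthame \cite{GP} and Karlsen \cite{Ka}. They compare
a solution with its translates under quantitative nonlinearity
assumptions on $f$, which are not available in (ii).

\subsection*{What is new}
The contribution is the proof, which has two main steps.
\begin{itemize}
\item If $0\le\theta'\le1$, then $2\theta-\mathrm{id}$ is a contraction.
This gives the sharp bound in (i) in one display, \eqref{eq:sharp}, with
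no extension and no dual formula.
\item Primitives of functions of bounded cost converge uniformly along a
subsequence. The difference of two primitives is thus a uniformly small
test function for the entropy balance. This gives the Cauchy estimate
\eqref{eq:cauchy}, and (ii) follows from pointwise inequalities.
\end{itemize}
Beyond basic real analysis we use only the Arzel\`a--Ascoli theorem and
the Riesz representation of measures. No result of the cited papers is
used. The endpoint $s=1/2$, excluded in \cite{MS}, needs no extra work.
As in \cite{MS}, no $\Gamma$-limsup inequality is claimed.

Several ideas are borrowed. Entropies depending on $(t,x)$ are the
``entropy samplers'' of \cite{BBMN}. The contraction property goes back
to Beurling and Deny \cite{BD}, and singular-integral formulas are
standard for fractional conservation laws; see e.g.\ \cite{AAO}. The
determinant $D_h$ below is Tartar's. The choice $\eta=f$ is classical
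(see \cite{CL} and \cite[\S2]{TRB}) and is used, with truncation, in
\cite{MS}. Pairing one balance law with a primitive of another is the
mechanism behind the div-curl lemma and behind Varadhan's interaction
identity \cite[\S2]{GP}.

\section{Contraction, chain rule and energy}

Call $\theta\in C^\infty(\R\times\overline\Omega)$ \emph{admissible} if
$\theta_v,\theta_t,\theta_x$ are bounded. For any function $G(v,t,x)$,
write $G[u](t,x)=G(u(t,x),t,x)$.

\begin{lemma}\label{lem:contr}
Let $u\in\cH$. Let $\theta$ be admissible, with $|\theta_v|\le\alpha$ for
a constant $\alpha$ and $|\theta_x(v,t,x)|\le\beta(t,x)$. Then
\[
 \|\theta[u]\|_{\cH}\le\alpha\|u\|_{\cH}+C_s\|\beta\|_2 .
\]
Also $\|f(u)\|_{\cH}\le L\|u\|_{\cH}$.
\end{lemma}

\begin{proof}
Let $\Delta_zw(t,x)=w(t,x+z)-w(t,x)$. By Parseval's identity, for every
$w\in L^2(\Omega)$,
\begin{equation}\label{eq:gag}
 \|w\|_{\cH}^2=c_s\int_\R\frac{\|\Delta_zw\|_2^2}{|z|^{1+2s}}\,dz
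 \quad(s<1),\qquad
 \|w\|_{\cH}=\lim_{z\to0}\frac{\|\Delta_zw\|_2}{|z|}\quad(s=1),
\end{equation}
where $c_s^{-1}=\int_\R|e^{iz}-1|^2|z|^{-1-2s}dz$. Pointwise,
$|\Delta_z(\theta[u])|\le\alpha|\Delta_zu|
+|z|\int_0^1\beta(t,x+\tau z)\,d\tau$.
Since $\Delta_z$ depends only on $z$ modulo $1$, it follows that
\[
 \|\Delta_z(\theta[u])\|_2
 \le\alpha\|\Delta_zu\|_2+\min(|z|,1)\,\|\beta\|_2 .
\]
Insert this in \eqref{eq:gag} and use Minkowski's inequality. The last
claim follows from $|\Delta_zf(u)|\le L|\Delta_zu|$.
\end{proof}

For admissible $\theta$ define
\begin{gather*}
 \Theta(v,t,x)=\int_0^v\theta(y,t,x)\,dy,\qquad
 Q(v,t,x)=\int_0^v\theta(y,t,x)f'(y)\,dy,\\
 P_u(\theta)=-\int_\Omega\big(\Theta_t[u]+Q_x[u]\big).
\end{gather*}
The functions $\Theta_t$ and $Q_x$ are uniformly Lipschitz in $v$, so
$u\mapsto P_u(\theta)$ is continuous on $L^1(\Omega)$.

If $I_\eps(u)<\infty$, then $(-\partial_{xx})^su\in\cH^*$. Hence the
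\emph{residual}
\[
 r=u_t+f(u)_x
\]
belongs to $\cH^*$ as well.

\begin{lemma}\label{lem:chain}
If $I_\eps(u)<\infty$ and $\theta$ is admissible, then
\begin{equation}\label{eq:chain}
 \langle r,\theta[u]\rangle
 =P_u(\theta)+\int_\T\Theta[u]\,dx\,\Big|_{t=0}^{t=T}.
\end{equation}
\end{lemma}

\begin{proof}
Since $s\ge1/2$, we have $\|w_x\|_{\cH^*}\le\|w\|_{\cH}$. So $f(u)_x$,
and therefore $u_t$, lies in $\cH^*$. Let $u^k$ be the $k$th partial
Fourier sum of $u$ in $x$. Its coefficients lie in $H^1(0,T)$, so the
ordinary chain rule gives \eqref{eq:chain} for $u^k$ and
$r^k=u^k_t+f(u^k)_x$. (Lipschitz continuity of $f$ suffices here, because
$Q-\theta f$ is $C^1$ with $v$-derivative $-\theta_vf$.)

Let $k\to\infty$. Since $u^k\to u$ in $C([0,T];L^2(\T))$, the right side
of \eqref{eq:chain} converges. The functions $\theta[u^k]$ converge to
$\theta[u]$ in $L^2$ and are bounded in $\cH$ by Lemma~\ref{lem:contr},
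so they converge weakly in $\cH$. It remains to show that $r^k\to r$ in
$\cH^*$.

Clearly $u^k_t\to u_t$ in $\cH^*$. The functions $w^k=f(u^k)-f(u)$ satisfy
$\|w^k\|_2\to0$ and $\|\Delta_zw^k\|_2\le2L\|\Delta_zu\|_2$. If $s<1$,
dominated convergence in \eqref{eq:gag} gives
$\|w^k_x\|_{\cH^*}\le\|w^k\|_{\cH}\to0$. If $s=1$, then
$\|w^k_x\|_{\cH^*}\le\|w^k\|_2\to0$.
\end{proof}

Now let $I_\eps(u)\le M$. From here on, $C$ depends only on
$s,T,f,u_0,M$, and subscripts indicate further dependence. Expanding the
square gives
\begin{equation}\label{eq:square}
 I_\eps(u)=\frac1{2\eps}\|r\|_{\cH^*}^2+\frac12\langle r,u\rangle
 +\frac\eps8\|u\|_{\cH}^2 .
\end{equation}
By \eqref{eq:chain} with $\theta=v$, we have
$2\langle r,u\rangle=\|u(T)\|_{L^2(\T)}^2-\|u_0\|_{L^2(\T)}^2$. The same
identities hold on each interval $[0,t]$, where the cost is no larger.
Therefore
\begin{equation}\label{eq:energy}
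 \sup_t\|u(t)\|_{L^2(\T)}\le C,\qquad
 \|u\|_{\cH}\le\frac C{\sqrt\eps},\qquad
 \|r\|_{\cH^*}\le C\sqrt\eps .
\end{equation}
Together with Lemma~\ref{lem:contr}, and in its notation, this yields
\begin{equation}\label{eq:rough}
 |\langle r,\theta[u]\rangle|\le C\big(\alpha+\sqrt\eps\,\|\beta\|_2\big).
\end{equation}

\section{Proof of the $\Gamma$-liminf inequality}

Let $\ell=\liminf_nI_{\eps_n}(u_n)$. We may assume that $\ell<\infty$
and, passing to a subsequence, that $I_{\eps_n}(u_n)\to\ell$ and
$I_{\eps_n}(u_n)\le M$. By \eqref{eq:energy}, $u\in L^2(\Omega)$ and the
residuals $r_n$ tend to $0$. Hence $u_t+f(u)_x=0$. Convergence in $\cX$
also gives $u(0)=u_0$.

For $\psi\in C_c^\infty(\R\times\Omega)$, let
$\theta(v,t,x)=\int_0^v\psi(y,t,x)\,dy$. This function is admissible and
vanishes at $t=0$ and $t=T$. By Lemma~\ref{lem:chain},
\[
 \Lambda(\psi):=P_u(\theta)=\lim_nP_{u_n}(\theta)
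 =\lim_n\langle r_n,\theta[u_n]\rangle .
\]
By \eqref{eq:rough}, $|\Lambda(\psi)|\le C\|\psi\|_\infty$. Thus
$\Lambda(\psi)=\int\psi\,d\varrho$ for a finite signed measure $\varrho$
on $\R\times\Omega$.

Suppose that $0\le\psi\le1$. Then Lemma~\ref{lem:contr} applies to
$\theta-v/2$ with $\alpha=1/2$, and
\begin{equation}\label{eq:sharp}
\begin{split}
 \langle r_n,\theta[u_n]\rangle
 &\le\tfrac12\langle r_n,u_n\rangle
   +\|r_n\|_{\cH^*}\big(\tfrac12\|u_n\|_{\cH}+C_\psi\big)\\
 &\le I_{\eps_n}(u_n)+C_\psi\sqrt{\eps_n}.
\end{split}
\end{equation}
The second line uses \eqref{eq:square}, \eqref{eq:energy} and
$\frac12ab\le\frac1{2\eps}a^2+\frac\eps8b^2$. So $\Lambda(\psi)\le\ell$.
Taking the supremum over such $\psi$ gives
$\varrho^+(\R\times\Omega)\le\ell$.

It remains to check that $\varrho$ satisfies \eqref{eq:kin}. Both sides
vanish for affine $\eta$, so assume $\eta(0)=\eta'(0)=0$. If
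$\eta''\in C_c^\infty(\R)$, take $\psi=\eta''\varphi$. Then
$\Theta=\eta\varphi$ and $Q=q\varphi$, and \eqref{eq:kin} is the
definition of $\varrho$. For general $\eta$, cutting off and mollifying
$\eta''$ gives uniformly bounded $\eta_j''\in C_c^\infty(\R)$ converging
to $\eta''$ everywhere. Normalize $\eta_j(0)=\eta_j'(0)=0$. Then
$\eta_j\to\eta$ and $q_j\to q$ pointwise, with
$|\eta_j(v)|+|q_j(v)|\le C_\eta v^2$. As $u\in L^2(\Omega)$ and $\varrho$
is finite, dominated convergence gives \eqref{eq:kin}.

Hence $u$ is an entropy-measure solution with $\varrho_u=\varrho$, and
$I(u)\le\ell$. \qed

\section{Proof of equicoercivity}

Let $\eps_n\in(0,1]$ and $I_{\eps_n}(u_n)\le M$. We find a subsequence
that is Cauchy in $\cX$.

\subsection*{Step 1: the primitives converge uniformly}
Write $r_n=\partial_xe_n$, with $e_n$ of zero spatial mean. Since
$s\le1$, we have $\|e_n\|_2\le\|r_n\|_{\cH^*}\le C\sqrt{\eps_n}$. Define
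$U_n(t)=\int_0^t(e_n-f(u_n))\,d\tau$. Then
\begin{equation}\label{eq:prim}
 \partial_tU_n=e_n-f(u_n),\qquad\partial_xU_n=u_n-u_0,\qquad U_n(0)=0 .
\end{equation}
By \eqref{eq:energy} and Cauchy--Schwarz,
\[
 |U_n(t,x)-U_n(t,y)|\le C|x-y|^{1/2},\qquad
 \|U_n(t)-U_n(t')\|_{L^2(\T)}\le C|t-t'|^{1/2}.
\]
Averaging over an interval of length $\delta\le1$ around $x$ gives
\[
 |U_n(t,x)-U_n(t',x)|\le C\delta^{1/2}+C\delta^{-1/2}|t-t'|^{1/2}.
\]
So the $U_n$ are equicontinuous. By Arzel\`a--Ascoli we may assume that
they converge uniformly on $\overline\Omega$. We may also assume that
$\eps_n$ converges. Put $W=U_n-U_m$. Then $W_x=u_n-u_m$, and
$\|W\|_\infty\to0$ as $n,m\to\infty$. In particular, $(u_n)$ is Cauchy in
$C([0,T];H^{-1}(\T))$.

If $\lim\eps_n>0$, then $(u_n)$ is bounded in $\cH$. H\"older's
inequality for the Fourier coefficients gives
\[
 \|u_n-u_m\|_2^{1+s}\le\|W\|_2^{s}\,\|u_n-u_m\|_{\cH}\to0,
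\]
and we are done. Assume from now on that $\eps_n\to0$.

\subsection*{Step 2: test with $W$}
Let $h\in C_c^\infty(\R)$. The functions $\eta(v)=\int_0^vh$ and
$q(v)=\int_0^vhf'$ are bounded. For
$\varphi\in C^\infty(\overline\Omega)$, apply \eqref{eq:chain} and
\eqref{eq:rough} to $\theta=h(v)\varphi(t,x)$, with
$\alpha=\|h'\|_\infty\|\varphi\|_\infty$ and
$\beta=\|h\|_\infty|\varphi_x|$. The boundary term in \eqref{eq:chain} is
at most $2\|\eta\|_\infty\|\varphi\|_\infty$ in absolute value, so
\begin{equation}\label{eq:test}
 \Big|\int_\Omega\big(\eta(u_n)\varphi_t+q(u_n)\varphi_x\big)\Big|
 \le C_h\big(\|\varphi\|_\infty+\sqrt{\eps_n}\,\|\varphi_x\|_2\big).
\end{equation}
By reflection in $t$ and mollification, \eqref{eq:test} holds for all
$\varphi\in H^1(\Omega)\cap C(\overline\Omega)$.

Take $\varphi=W$ in \eqref{eq:test}, once for $u_n$ and once for $u_m$,
and subtract. By \eqref{eq:prim}, the resulting integrand is
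\[
 D_h(u_n,u_m)+\big(\eta(u_n)-\eta(u_m)\big)(e_n-e_m),
\]
where
\[
 D_h(a,b)=(a-b)\int_b^ahf'-\big(f(a)-f(b)\big)\int_b^ah .
\]
Since $\|W_x\|_2\le C$ and $\|e_n\|_2\le C\sqrt{\eps_n}$, we obtain
\begin{equation}\label{eq:cauchy}
 \Big|\int_\Omega D_h(u_n,u_m)\Big|
 \le C_h\big(\|U_n-U_m\|_\infty+\sqrt{\eps_n}+\sqrt{\eps_m}\big).
\end{equation}
Now $D_h$ is linear in $h$, and $|D_h(a,b)|\le2L\|h\|_{L^1(\R)}|a-b|$.
Since $(u_n)$ is bounded in $L^1(\Omega)$, it follows by density that
\begin{equation}\label{eq:limit}
 \lim_{n,m\to\infty}\int_\Omega D_h(u_n,u_m)=0
 \qquad\text{for every }h\in L^1(\R).
\end{equation}

\subsection*{Step 3: two pointwise inequalities}
The function
\[
 D(a,b):=D_{f'}(a,b)
 =\frac12\int_b^a\!\!\int_b^a\big(f'(v)-f'(y)\big)^2\,dv\,dy
\]
is continuous. It is positive for $a\ne b$, because $f$ is affine on no
interval.

Take $h=f'\mathbf 1_{[-R,R]}$. Then $D_h=D$ on $[-R,R]^2$. Moreover
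$D_h\ge-4\|f\|_\infty^2$ on all of $\R^2$, since the first term of $D_h$
is nonnegative and $|\int_b^ah|\le2\|f\|_\infty$. Thus, for all $a,b$,
\[
 \min\{D(a,b),1\}\le D_h(a,b)+\big(1+4\|f\|_\infty^2\big)
 \frac{a^2+b^2}{R^2}.
\]
Put $(a,b)=(u_n,u_m)$ and integrate. Using \eqref{eq:limit} and
\eqref{eq:energy}, and then letting $R\to\infty$, we find
\[
 \lim_{n,m\to\infty}\int_\Omega\min\{D(u_n,u_m),1\}=0 .
\]

Finally, let $\delta>0$. The set $\{|a-b|^p\ge\delta(1+a^2+b^2)\}$ is
compact, because $p<2$, and it misses the diagonal. So $D$ is bounded
away from zero on it. Hence, for all $a,b$,
\[
 |a-b|^p\le\delta(1+a^2+b^2)+C_{\delta,p}\min\{D(a,b),1\}.
\]
Therefore $\limsup_{n,m\to\infty}\int_\Omega|u_n-u_m|^p\le C\delta$. As
$\delta$ is arbitrary, $(u_n)$ is Cauchy in $L^p(\Omega)$, and so in
$\cX$. \qed

\begin{remark}
With the same definitions, Theorem~\ref{thm}(i) is false for $0<s<1/2$.
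Suppose that $f$ is not affine on $[a,b]$, and let
$\sigma=(f(b)-f(a))/(b-a)$. Let $u_0$ equal $a$ on $(0,\frac12)$ and $b$
on $(\frac12,1)$, and put $u(t,x)=u_0(x-\sigma t)$. Then $r=0$, and
$u\in\cH$ because $s<1/2$. So $I_\eps(u)=\frac\eps8\|u\|_{\cH}^2\to0$.
On the other hand, the two jumps produce entropy at the rates
$\pm\int_a^b\eta''g$, where $g(v)=f(v)-f(a)-\sigma(v-a)$. Hence
$I(u)=T\int_a^b|g|>0$.
\end{remark}

\end{document}
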